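# Positive ribbon $\mathbb R^4$'s and planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bižaca's theorem that a ribbon $\mathbb R^4$ is positive exactly when it is associated to a sequence of stably non-product $h$-cobordisms, and that the cobordisms of Bižaca and Gompf then suffice. The link calculus of the original proof is replaced by a labelled graph drawn in the base of an elliptic fibration. Two examples show that the statement needs a convention on framings and one more clause in the definition of positivity. We prove it in this corrected form.

&nbsp;

A smooth $h$-cobordism $W$ between closed simply connected 4-manifolds can be built from 2- and 3-handles. Its middle level contains the attaching spheres $A_i$ of the 3-handles and the belt spheres $B_i$ of the 2-handles, with $A_i\cdot B_j=\delta_{ij}$. Surgery on either family gives an end of $W$, and $W$ is a product outside a regular neighborhood $X$ of the spheres. Surgery on the $B_i$ turns $X$ into a ribbon disc complement $Y$. Attaching Casson handles to generators of $\pi_1(X)$ in $\partial X=\partial Y$ and removing the boundary gives a *ribbon* $\mathbb R^4$ [DF]. It is *associated to a sequence* $\{W^h\}$ if, for each $h$, the middle level of $W^h$ contains $X$ in this way, together with the first $h$ stages of the Casson handles.

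Bižaca [B] described an exotic ribbon $\mathbb R^4$ explicitly. Bižaca and Gompf [BG] found a much simpler example by building Casson towers from vanishing cycles in the elliptic surfaces $E(m)$. Bižaca [Bi, Theorems 6 and 7] then characterized the ribbon $\mathbb R^4$'s associated to cobordisms that survive blow-ups. His existence proof extends long handle computations from [B] and [BG], and identifies the second end of the cobordism through dual handle decompositions. More recently, Floer homology has been applied to the manifolds $Y$ [L] and to slice $\mathbb R^4$'s [EHL]. I know of no second proof of Bižaca's characterization.

The proof below uses no result of [B], [BG] or [Bi]. We assemble the surfaces we need from cylinders, pairs of pants and thimbles over a planar graph, and read their framings from its labels. This way of building surfaces is borrowed from tropical Lagrangians [Ma], [Mi], [H], although we need no symplectic form. The second end is identified by a variant of Mandelbaum's trick for dissolving fiber sums (see [G2]). The proof that positivity is necessary is essentially Bižaca's.

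We begin with the model of $X$. Everything is smooth, and blowing up means connected sum with $\overline{\mathbb{CP}}^2$. The *Euler number* of a surface is its self-intersection number relative to a given normal line field along its boundary. It is a half-integer if that line field is not orientable. Blowing up a point of an embedded surface lowers it by one.

Start with pairs $A_i,B_i$ meeting in single points $o_i$, and make finger moves. If $X$ is disconnected, join its components by boundary sums. A finger $f$ from $A_i$ through $B_j$ creates two points $p_f,q_f$ of opposite signs. We regard it as an edge $i\to j$ of a directed graph, and call it a *self-finger* if $i=j$. A *circuit* is a directed cycle with no repeated vertex.

The *Whitney loop* $w_f$ consists of arcs from $p_f$ to $q_f$ on $A_i$ and on $B_j$. Fix a maximal forest in the graph. Each remaining finger closes up a cycle, and its *accessory loop* follows that cycle on the spheres through the points $o_i$ and $p_f$. The loops are disjoint except at intersection points, and they are pushed into $\partial X$ along collars.

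Each collar has a normal line field, the *Whitney field*, which is tangent to $A_*$ along arcs on $A_*$ and normal to $B_*$ along arcs on $B_*$. A 2-handle attached to a framed loop completes its collar to a disc. The Euler number of this disc relative to the Whitney field is the *twisting* of the framed loop. Whitney loops have twisting $0$. For accessory loops we adopt the following convention.

- **(F1)** For a self-finger $f$ at $i$, the points $o_i,p_f$ have opposite signs, and the accessory loop has twisting $0$.
- **(F2)** Each circuit of length at least two is an accessory loop of twisting at most $0$. To arrange this for a given circuit, one may attach 2-handles to the Whitney loops off the circuit and pass to another system of accessory loops by handle slides.

**Definition 1.** A Casson handle is *positive* if its tree has an infinite branch of positive kinks. A loop is *positive* if its Casson handle is.

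**Definition 2.** A ribbon $\mathbb R^4$ is *positive* if it has one of the following:

1. a circuit of length at least two whose Whitney loops are all positive;
2. a self-finger whose Whitney and accessory loops are both positive;
3. two self-fingers at the same vertex whose Whitney loops are both positive.

**Definition 3.** An $h$-cobordism is *stably non-product* if its ends remain non-diffeomorphic after each is blown up the same finite number of times.

**Remark.** Clauses 1 and 2 are Definition 3 of [Bi]. Clause 3 is new, and the last remark below shows that it cannot be omitted.

In [Bi] the framings are given by pictures, and the proof allows fingers to twist arbitrarily. In that generality the theorem is false. Take one pair of spheres and one self-finger, with $o_1,p_f$ of opposite signs. Give the accessory loop twisting $4$, and cap both loops with $CH^+$, the Casson handle with one positive kink at each stage. Blow up the double point of the first stage over the accessory loop. This gives an embedded disc of Euler number $4-4=0$, which is a Whitney disc for $o_1,p_f$. So every associated cobordism becomes a product after one blow-up.

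Some convention is therefore necessary. Ours includes the Whitney framing and all lower ones on long circuits. The proof in [Bi] also claims the long circuits that violate (F2). For these I have neither a proof nor a counterexample, and Theorem 5 does not cover them. Theorem 4 uses only (F1). Theorem 5 uses the convention only for the circuit or self-fingers that make the ribbon $\mathbb R^4$ positive.

**Theorem 4.** *If a ribbon $\mathbb R^4$ is associated to a sequence of stably non-product $h$-cobordisms, then it is positive.*

*Proof.* Suppose it is not positive. By König's lemma there is an $h$ such that every infinite branch of every non-positive Casson handle has a negative kink in its first $h$ stages. Blowing up a negative double point removes it without changing the homology class of the disc, hence without changing its framing. Working down from stage $h$, we find that after finitely many blow-ups of $W^h$ the non-positive loops bound disjoint, correctly framed discs outside $X$.

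Use these discs to remove, by Whitney moves, every finger whose Whitney loop is not positive. No circuit of length at least two remains. Each vertex $i$ retains at most one self-finger $f$, and its accessory loop is not positive. By (F1), the disc on that loop cancels $o_i$ against $p_f$.

Now each $A_i$ meets $B_i$ once, and the remaining fingers form no directed cycle. So some $A_i$ meets no other belt sphere. Slide the other attaching spheres over $A_i$ to free $B_i$, and cancel the $i$th pair of handles. This changes no other intersections. By induction all handles cancel, and the blown-up $W^h$ is a product. ∎

We turn to the converse, which is the substantial half.

**Theorem 5.** *Every positive ribbon $\mathbb R^4$ is associated to a subsequence of the sequence $\{W_m\}_{m\ge2}$ of stably non-product $h$-cobordisms of [BG].*

One end of $W_m$ is $E(m)\#k\overline{\mathbb{CP}}^2$ with $k\geq1$. The other end *dissolves*, that is, it is a connected sum of copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}^2$. As in [Bi], the number $k$ is suppressed and may vary.

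These ends determine $W_m$ up to diffeomorphism. Indeed, $h$-cobordisms between fixed closed simply connected 4-manifolds are classified rel boundary by the induced isometries of intersection forms [K]. Moreover, every automorphism of the form of the dissolved end is induced by a diffeomorphism, because that end is $N\#(S^2\times S^2)$ with $N$ indefinite [W1]. The cobordism is stably non-product because the Donaldson invariants of the elliptic end and its blow-ups are nonzero, while those of the dissolved end vanish [D].

We need three lemmas. Write $T=\mathbb R^2/\mathbb Z^2$.

**Lemma 6.** *Let $\Sigma$ be a punctured torus of Euler number $0$ in a 4-manifold, and let $w,b\subset\Sigma$ be simple closed curves crossing once. Let $\Delta$ be a disc meeting $\Sigma$ only in $\partial\Delta=w$, with Euler number $-1$ relative to the surface framing. Then a neighborhood of $\Sigma\cup\Delta$ is a kinky handle with one positive kink, attached along the framed circle $\partial\Sigma$. The next stage attaches along $b$ with its surface framing.*

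*Proof.* The usual picture of $\Sigma\times D^2$ is the Borromean rings with two components dotted. The third component is $\partial\Sigma$, and $w,b$ are $0$-framed meridians of the dotted circles. Cancelling the $-1$-framed handle on $w$ leaves the Whitehead link picture of a kinky handle. The kink is positive, since capping $\partial\Sigma$ gives $T\times D^2$ with one Lefschetz handle, the neighborhood of a nodal fiber [GS, §8.2]. ∎

For a circle in a fiber of a torus bundle, the *fiber framing* is its normal direction within the fiber.

**Lemma 7.** *Let $K$ be closed and simply connected, and let $F\subset K$ be a torus with neighborhood $\nu F=T\times D^2$. Suppose that an essential circle $c\subset T\times\{\mathrm{pt}\}\subset\partial\nu F$ bounds an embedded disc outside $\nu F$, with Euler number $0$ relative to the fiber framing. Then the fiber sum $K\#_FE(r)$ dissolves for all large $r$.*

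*Proof.* We use two classical results.

- The multiplicity zero logarithmic transform $E(r)_0$ is $(2r-1)\mathbb{CP}^2\#(10r-1)\overline{\mathbb{CP}}^2$ ([G1]; see also [GS, §8.3]).
- Any closed simply connected 4-manifold dissolves after connected sum with enough copies of $\mathbb{CP}^2\#\overline{\mathbb{CP}}^2$ [W2].

One obtains $E(r)_0$ from $E(r)-\nu F$ by attaching a 2-handle along $c$ with the fiber framing, then two 3-handles and a 4-handle. The last three handles form $Q\cong\natural_2\,S^1\times B^3$. If $N$ is the union of $\nu F$ and the thickened disc, then
$$K\#_FE(r)=(K-N)\cup(E(r)_0-Q).$$
Since $Q$ is a thickened graph and $E(r)_0$ is simply connected, $Q$ can be isotoped into a ball. Hence
$$K\#_FE(r)=K'\#E(r)_0,\qquad K'=(K-N)\cup(S^4-Q).$$
There are finitely many isotopy classes of embeddings $Q\to S^4$, so $K'$ belongs to a finite list independent of $r$. It is simply connected, because $K$ and $E(r)-\nu F$ are. The two quoted results finish the proof. ∎

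Now consider $S^2\times T$, oriented by base and then fiber. We call a point of $T$ a *height*. Draw a graph in $S^2$, and label each oriented edge by a primitive vector of $\mathbb Z^2$, negated when the orientation is reversed. At a trivalent vertex we require $\det(u,v)=-1$ for every left turn from a label $u$ to a label $v$. Equivalently, right turns have determinant $+1$. The three incoming labels then sum to zero.

Over an edge we place a cylinder, the product of the edge with a straight circle in $T$ parallel to the label. Euler numbers are taken relative to the fiber framing unless we say otherwise.

**Lemma 8.** *Over a small disc about a trivalent vertex there is an embedded pair of pants $P$ of Euler number $+1$, whose ends are cylinders over the three edges. For each pair of edges, some constant section meets $P$ exactly in an arc joining their cylinders. We call this arc a seam. The three seams have distinct heights. Along the seam from a label $u$ to a label $v$, the surface $P$ is tangent to a vertical vector field that passes from $u$ to $v$ through convex combinations.*

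*Proof.* Identify $(\mathbb C^*)^2$ with $\mathbb R^2\times T$ by the orientation-preserving map
$$(x,y)\mapsto\Bigl(\log|x|,\ \log|y|;\ \tfrac1{2\pi}\arg x,\ -\tfrac1{2\pi}\arg y\Bigr).$$
Take the line $x+y+1=0$. Near $x=0$ replace it by $y=-1-\chi(|x|)x$, where $\chi$ is a real cutoff function vanishing near $0$. Treat the other two ends by the cyclic symmetry of the homogeneous coordinates. The ends are now cylinders. Filling them in gives a sphere in $\mathbb{CP}^2$ isotopic to a line, and the fiber framings extend over the three added discs. So the Euler number is $+1$.

The seams are the three arcs of real points, which lie in different quadrants of $(\mathbb R^*)^2$. The arc $(x,y)=(-s,s-1)$ arrives from the west in the base and turns right, toward the south. Along it the line is tangent to the vertical vector $(1-s,s)$, which runs from $(1,0)$ to $(0,1)$. The cutoff only changes the rate at which it does so. The other seams follow by symmetry, and the other labellings by the action of $SL_2(\mathbb Z)$ on $T$. ∎

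Suppose that the part of a constant section over a disc $\Omega$ has its boundary on seams and cylinders. Its normal bundle is the trivial vertical bundle. Therefore:

> (∗) Its Euler number relative to the surface framing is the number of counterclockwise turns made by the labels as $\partial\Omega$ is traversed with $\Omega$ on the left. At each vertex the label turns through less than half a turn.

We also allow an edge to end at an *island*, a point over which we take a fiber sum with $E(1)$. The monodromy group of $E(1)$ is $SL_2(\mathbb Z)$, so every essential simple closed curve in $T$ is a vanishing cycle. The cylinder therefore ends in a thimble, a disc of Euler number $-1$. With $m$ islands the ambient manifold is $E(m)$.

*Proof of Theorem 5.* Fix $h$. We first reduce to a circuit, then draw that circuit and its towers in a blown-up elliptic surface, and finally identify the other end.

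*Reduction.* Let $C$ be the circuit or the self-fingers given by Definition 2. Let $X_C$ be the neighborhood of the spheres involved, with only the fingers of $C$. Call the loops that Definition 2 requires to be positive *distinguished*.

Every Casson tower embeds in a standard 2-handle with the same framed attaching circle. So we may replace the Casson handles on all other loops by 2-handles. Doing the same at all kinks off a positive branch, we may replace the tower on each distinguished loop by the first $h$ stages of $CH^+$.

A 2-handle on the Whitney loop of a finger outside $C$ removes that finger by a Whitney move, leaving a 1-handle in its place. If the finger is not in the forest, its accessory 2-handle cancels this 1-handle. The other new 1-handles form boundary sums. What remains is $X_C$, with its own handles and towers, summed with punctured copies of $S^2\times S^2$ that carry cancelling pairs of spheres. Such pairs can be added to any middle level without changing its ends. So it suffices to treat $X_C$.

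Clause 3 reduces to clause 2. In the configuration of clause 2, two loops of twisting $0$ share a corner. Model the spheres there by $\alpha\times\mathbb R\times0$ and $\beta\times0\times\mathbb R$, where $\alpha$ and $\beta$ are the plane curves $y=x$ and $y=0$. The two collars lie in the acute sectors between the curves. Isotope $\alpha$ near the origin to $y=x^3-\varepsilon x$. This inserts two small embedded Whitney discs between the two collars. They are the accessory 2-handles required in clause 3.

It remains to treat a circuit of length $n$ whose accessory loop has twisting $t$. If $n\ge2$, then $t\le0$ and the accessory loop needs a 2-handle. If $n=1$, then $t=0$ and it needs a tower.

The numbers $n$ and $t$ determine $X_C$ with its framed loops. To see this, orient the spheres one after another so that all corners of the accessory loop but one are positive. The last sign is determined by the orientability of the Whitney field, that is, by $t$ modulo $1$. This fixes the plumbing. On each sphere the arcs form a single embedded path, so the loops and their collars are unique up to diffeomorphism. The configuration is symmetric in $A_*$ and $B_*$, so it does not matter which end is the elliptic one.

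*Blocks.* A *block* is a triangle $VV'V''$ with one outward edge at each vertex. The edge at $V$ is the *input*, and the other two end at islands. Counterclockwise, the sides carry labels $x,\ y,\ -x-y$ with $\det(x,y)=-1$. Translate the three pairs of pants so that the seams facing the triangle have a common height $\eta$. Their cylinders then match.

The resulting surface $\Sigma$ is a punctured torus of Euler number $3-2=1$. The section of height $\eta$ over the triangle is a disc $\Delta$ meeting $\Sigma$ only in $w=\partial\Delta$. The labels make one clockwise turn, so $\Delta$ has Euler number $-1$ by (∗).

Choose an *exit point* $e$ on the side $VV'$. The circle $b\subset\Sigma$ over $e$ crosses $w$ once. A new cylinder will leave $\Sigma$ along $b$. Its label is that of $VV'$, the *exit label*. The *path* of the block follows the input to $V$, then the side to $e$, then the new edge. We use two kinds of block, shown below with the path horizontal and the islands marked by stars.

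```
        direct                       reversed

                                   +-------------+
          Ω                    Ω   |             |
  >---V-------e----->        >-----V------e------o----->
      |       |                           |      |
      V''-----V'                          V'-----V''
      |       |                           |      |
      *       *                           *      *
```

In a *direct* block the path turns left at $V$, and the new edge leaves the triangle at $e$. In a *reversed* block the path turns right at $V$, and the new edge runs across the triangle and crosses the side $VV''$ at the point marked o. Any basis $u,v$ of $\mathbb Z^2$ occurs as the input and exit labels of a block. The block is direct if $\det(u,v)=-1$ and reversed if $\det(u,v)=1$.

*Towers.* Chain $h$ direct blocks together, each exit feeding the next input, and blow up a point of each $\Sigma$. By Lemma 6, a neighborhood of the surfaces $\Sigma$ and discs $\Delta$ is the $h$-stage tower of $CH^+$. Thus any cylinder that reaches an unused region of the base can be continued to such a tower, with the fiber framing.

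We can also replace the disc $\Delta$ of a block by a tower on $w$. Take a fiber over a point of the triangle below the path. It meets $\Delta$ once. Resolve this intersection positively, and blow up a point of the result. We obtain a punctured torus with boundary $w$ and Euler number $-1+2-1=0$.

On this fiber choose circles missing $\eta$ and parallel to the labels of $VV'$ and $V'V''$. They cross once. Carry them out of the triangle by cylinders crossing the sides $eV'$ and $V'V''$, respectively. These cylinders miss $\Delta$. They also miss $\Sigma$, because at each crossing the two circles are parallel and distinct. End one cylinder at an island, and continue the other to a tower. By Lemma 6 we have a tower of $CH^+$ on $w$, with the surface framing.

*The circuit, for $n\geq 2$.* Join $n$ blocks cyclically, so that their paths run counterclockwise around a disc $\Omega$. Give the $i$th block input label $u_i$ and exit label $u_{i+1}$, where
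$$u_1=(0,1),\qquad u_i=(1,n-i)\quad(2\le i\le n),\qquad
u_{n+1}=\begin{cases}-u_1,& t\notin\mathbb Z,\\ \phantom{-}u_1,& t\in\mathbb Z.\end{cases}$$
The last exit circle is parallel to the first input circle. All blocks are direct, except that the last is reversed when $t\in\mathbb Z$.

Translate each block so that the seam along its path has height $0$. Its input and exit circles then pass through $0$, so consecutive blocks match. We obtain punctured tori $\Sigma_i$ with $\partial\Sigma_i=b_i\subset\Sigma_{i-1}$, indices being taken modulo $n$.

Let $D=\Omega\times\{0\}$. It meets the $\Sigma_i$ only along its boundary. This includes the reversed block, since the circle over $VV''$ misses height $0$ by Lemma 8. It misses the discs $\Delta_i$, whose heights are nonzero. The labels turn clockwise by a quarter turn from $u_1$ to $u_n=(1,0)$. They then turn another quarter, either onward or back. By (∗), the Euler number of $D$ is $-\frac12$ if $t\notin\mathbb Z$ and $0$ if $t\in\mathbb Z$. Blow up points of $D$ until it equals $t$.

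If all blocks are direct, blow up one point of each $\Sigma_i$. If the last block is reversed, two adjustments are needed.

First, $\Delta_n$ contains an arc of $\Sigma_1$ lying over the segment from $e$ to the crossing. Let $\xi$ be the label of $VV''$. Change the height of $\Delta_n$ from $\eta$ to $\eta+\varepsilon\varphi\,\xi$. Here $\varphi\ge0$ is supported near the segment, vanishes to first order along $VV'$, and is positive on the rest of the segment. The boundary of $\Delta_n$ slides within $\Sigma_n$. Since $\xi$ is transverse to the exit label, $\Delta_n$ now meets $\Sigma_1$ only at the point $w\cap b_1$.

Second, $\Sigma_n$ and $\Sigma_1$ meet transversely in one point over the crossing, because their labels there form a basis. Blow up this point. This separates them and lowers both Euler numbers by one. Blow up one point of each of the other $\Sigma_i$.

In either case all $\Sigma_i$ now have Euler number $0$, and they meet only along the circles $b_i$. Replace each $\Delta_i$ by a tower as above, placing its islands and further blocks outside $\Omega$.

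*The circuit, for $n=1$.* Take one direct block with input label $u$ and exit label $v$. Close up its path around $\Omega$ through two more left turns, with labels $v,\ -u-v,\ u$. Let the third edges at the new vertices end at islands, and put their seams along the path at height $0$. The two new pairs of pants and two new thimbles leave the Euler number of $\Sigma$ equal to $1$, and we blow up once. Now $\Omega$ is a second triangle, and $D=\Omega\times\{0\}$ has Euler number $-1$. Replace both $\Delta$ and $D$ by towers. For $D$, use the two sides of $\Omega$ labelled $-u-v$ and $u$.

*The middle level.* So far we have worked in $M=E(m_0)\#k\overline{\mathbb{CP}}^2$ for some $m_0$ and $k$. Near $b_i$, the union of the tori is $b_i\times(\text{three radii})\subset b_i\times D^3$. One radius belongs to $\Sigma_i$ and two belong to $\Sigma_{i-1}$. Let $Z$ be obtained by replacing each $b_i\times D^3$ by $D^2\times S^2$, and put $B_i=0\times S^2$.

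Cut $\Sigma_i$ along $b_{i+1}$ and cap its three boundary circles by discs $D^2\times\{\mathrm{pt}\}$. This gives a sphere $A_i$. It has square $0$, since the fiber framing extends over the caps. It meets $B_i$ once, and it meets $B_{i+1}$ in two further points. These have opposite signs, since $\Sigma_i$ is orientable. So the spheres form a circuit of length $n$.

Near each $b_i$, the discs $D$ and $\Delta_{i-1}$ are cones on two arcs in $S^2$, placed at different points of $b_i$. The arcs share one endpoint and are otherwise disjoint. For a direct block they are adjacent arcs of the equator. For the reversed block, the tilt of $\Delta_n$ has moved the interior of its arc off the equator. Extend each cone across $D^2\times S^2$ by the product of a radius with its arc. The boundaries become the accessory loop and the Whitney loops of the circuit.

The direction of $b_i$ extends over these products as the normal direction to $B_i$ and to the collar. Thus the surface framings used above become the Whitney fields. Hence $Z$ contains $X_C$ with the required towers and, if $n\ge2$, with an accessory 2-handle of twisting $t$.

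*The other end.* Surgery on the $B_i$ recovers $M$. Let $K$ be the result of surgery on the $A_i$. The manifold $Z$ is simply connected, so $\pi_1(K)=\pi_1(Z-\bigcup A_i)$ is normally generated by meridians of the $A_i$. An immersed Whitney move along the first stage of a tower turns $B_i$ into an immersed sphere meeting $\bigcup A_j$ only at $o_i$. So each meridian is trivial, and $K$ is simply connected.

At the exit point of the first block, which is direct, draw one more short edge into the outer region, between the side $eV'$ and the path. Let $F$ be the fiber over its endpoint. It is disjoint from everything constructed so far. The cylinder over this edge joins a circle of $F$ to the exit circle of the block, along a fourth radius of $D^3$. In $Z$ it is capped off to a disc of Euler number $0$ that misses every $A_i$. Thus $F\subset K$ satisfies the hypothesis of Lemma 7.

Replace $Z$ by $Z\#_FE(r)$ for large $r$. This does not disturb the spheres, the 2-handle or the towers. Thicken the new middle level, and attach 3-handles along the $B_i$ on one side and the $A_i$ on the other. The ends of the resulting cobordism are
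$$M\#_FE(r)=E(m_0+r)\#k\overline{\mathbb{CP}}^2\qquad\text{and}\qquad K\#_FE(r),$$
and the second dissolves by Lemma 7. Both are simply connected, and the handles cancel algebraically. So this is an $h$-cobordism, and it is diffeomorphic to $W_{m_0+r}$. Choosing $r$ so that $m_0+r$ increases with $h$ gives the required subsequence. ∎

**Remark.** Take one pair of spheres with two self-fingers. Cap both Whitney loops with $CH^+$, and both accessory loops with its mirror image. This ribbon $\mathbb R^4$ is not positive in the sense of [Bi], yet Theorem 5 associates it to stably non-product cobordisms. So clause 3 is needed in Theorem 4. When no vertex has two self-fingers, that clause is vacuous.
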